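\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\atoms}{\textsc{Atoms}}
\newcommand{\Par}{\operatorname{Par}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\letter}[1]{\langle #1\rangle}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\lp}{\mathsf{p}}
\newcommand{\lc}{\mathsf{c}}
\newcommand{\ls}{\mathsf{s}}

\title{Parikh Images of Languages over Infinite Alphabets:\\
Short Proofs and Two-Register Counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Parikh's theorem, context-free grammars and finite automata define the same
commutative images. Danieli recently showed that this fails for grammars and
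automata with registers over an infinite alphabet. He also showed that the
commutative image of a register automaton can be irrational, and that with one
register it is rational of star-height at most two.

We give short, self-contained proofs of these three theorems. The two
separations follow from a single lemma, proved by ordinary pumping and a
dimension count. Our counterexamples have two registers instead of three, which
settles the case that Danieli left open. The star-height bound follows from an
elementary argument that cuts cycles out of a run and puts them back.
\end{abstract}

\section{Introduction}

\emph{Finite-memory automata}~\cite{KF94} read words over an infinite alphabet.
They keep finitely many data values in registers and can test values only for
equality. Their languages are called \emph{quasi-regular}. Giving registers to
the variables of a context-free grammar leads to the larger class of
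\emph{quasi-context-free} languages~\cite{CK98}.

For finite alphabets, Parikh~\cite{Parikh66} proved that regular and
context-free languages have the same commutative images, the semi-linear sets.
Hofman, Juzepczuk, Lasota and Pattathurajan~\cite{HJLP21} proposed
\emph{rational sets of data vectors} as the counterpart of these sets for
infinite alphabets. They proved rationality of the images of one-register
automata and of binary one-register grammars, and conjectured it for any number
of registers. Lasota and Pattathurajan~\cite{LP21} confirmed the conjecture for
hierarchical register automata. Danieli~\cite{Dan26} refuted it in general and
showed that Parikh's theorem itself fails, using three registers in both
counterexamples. He also bounded the star-height in the one-register case.

We prove the following.
\begin{enumerate}
\item Some two-register grammar has a commutative image that no finite-memory
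automaton has. This is the main theorem.
\item Some deterministic two-register automaton has an irrational commutative
image.
\item The commutative image of a one-register automaton has star-height at
most two, even if its transitions read blocks of letters.
\end{enumerate}

Our separations keep the outline of~\cite[Sections~11 and~12]{Dan26}. From
there we take the words made of repeated factors arranged along a path or a
tree, the separator that limits the number of data values, the renaming argument
that forces a value into a register, and the use of pathwidth. The technical
core of those proofs is \emph{commutative stability}: the factors are recovered
from the letter counts after a small perturbation, once for paths and once for
trees. We do not recover them. We choose the counts in general position, pump a
loop arbitrarily often, and compare dimensions (Lemma~\ref{l:key}). One lemma
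then serves both separations. Linear forms, parsing trees and pumping bounds
for data words are not needed.

For the star-height bound we split runs at register updates, as
in~\cite{HJLP21}, and use a form of the crossing operation and its counting
argument from~\cite[Section~6]{Dan26}. That proof keeps cycles insertable by
maintaining one of five types of \emph{control} at every pair of states.
We instead merge the cycles with each other until few are left, so that a
bounded number of insertion points suffices. This removes the controls and the
normal form for automata.

\section{Preliminaries}

Fix an infinite set $\atoms$. An alphabet has the form $\Sigma=H\times\atoms$
for a finite set $H$ of \emph{labels}. The letter $\letter{h,a}$
\emph{carries} the atom $a$, and the atoms of a word are those carried by its
letters.

\subsection{Orbit-finite sets}

Permutations of $\atoms$ act on letters, words and sets by renaming. For a
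finite $S\subseteq\atoms$, an \emph{$S$-permutation} is one that fixes each
element of $S$. An object is \emph{supported} by $S$ if all $S$-permutations
fix it. A set is \emph{orbit-finite} if, for some finite $S$, it is the union
of finitely many orbits of the $S$-permutations, called \emph{$S$-orbits}. The
same then holds for every larger finite $S$~\cite{Boj19}. For example, a
finitely supported set of tuples of bounded length, with entries from $\atoms$
and a fixed finite set, is orbit-finite. A union $\bigcup_{i\in I}X_i$ is
\emph{orbit-finite} if $I$ is orbit-finite and, for some finite $S$ supporting
$I$, we have $X_{\pi i}=\pi X_i$ for all $i\in I$ and all $S$-permutations
$\pi$.

\subsection{Data vectors and rational sets}

A \emph{data vector} is a finite multiset of letters, written as a formal sum.
The vector $\Par(w)$ counts the letters of a word $w$, and
$\Par(K)=\{\Par(w):w\in K\}$ is the \emph{commutative image}, or \emph{Parikh
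image}, of a language $K$. For sets of vectors, put
$X+Y=\{x+y:x\in X,\ y\in Y\}$, and let $X^*$ be the set of finite sums of
elements of $X$.

\emph{Rational sets} are built from singletons by addition, star and
orbit-finite unions. The \emph{star-height} of a rational set is the least
depth to which stars must be nested to build it. A finitely supported set of
vectors of bounded size is an orbit-finite union of singletons, so it has
star-height zero.

\emph{Rational languages} are built from singleton languages by concatenation,
star and orbit-finite unions. They are finitely supported. Reading addition as
concatenation shows that every rational set is the Parikh image of a rational
language~\cite[Section~III]{HJLP21}.

\section{Finite-memory models and main theorems}

We use the models of~\cite{Dan26}.

\subsection{Automata}

An \emph{$r$-register finite-memory automaton} $\bA$ has finitely many states,
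some of them accepting, and a finite set $D\subseteq\atoms$ of constants. A
\emph{configuration} consists of a state and $r$ distinct atoms, the register
values. One configuration is initial. There are finitely many \emph{rules},
each giving a source state, a label, a target state and a constraint. The
constraint is a Boolean combination of equalities between the old register
values, the input atom, the new register values and the constants. Every
assignment satisfying it gives a \emph{transition} between two configurations
that reads one letter. In particular, new values may be guessed. The language
$L(\bA)$ consists of the words read by runs from the initial configuration to
a configuration whose state is accepting.

In a \emph{block automaton} with bound $k$, a rule lists between $0$ and $k$
labels and reads that many letters at once. Its constraint may mention all of
their atoms. Ordinary automata are a special case. In both models,
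\begin{equation}\label{eq:equiv}
\text{every $D$-permutation maps transitions to transitions.}
\end{equation}

\subsection{Grammars}

An \emph{$r$-register context-free grammar} has finitely many variables and
rules. A \emph{configuration} $A(a_1,\dots,a_r)$ consists of a variable and $r$
distinct atoms, and one configuration is initial. A rule rewrites a
configuration to a sequence of configurations and letters. It specifies their
variables and labels, and restricts the atoms by a Boolean combination of
equalities. It may also produce fixed letters. Derivations and the generated
language are defined as usual. Every quasi-regular language is
quasi-context-free~\cite{CK98}, since transitions can be read as right-linear
productions.

\subsection{Main results}

\begin{theorem}\label{t:main}
The commutative images of quasi-regular languages form a proper subclass of
the commutative images of quasi-context-free languages. A two-register grammar
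witnesses the difference.
\end{theorem}

\begin{theorem}\label{t:irr}
There is a deterministic two-register automaton whose language has an
irrational commutative image.
\end{theorem}

\begin{theorem}\label{t:height}
For every one-register block automaton $\bA$, the set $\Par(L(\bA))$ is
rational of star-height at most two.
\end{theorem}

The last bound is attained by an ordinary one-register
automaton~\cite[Lemma~10]{HJLP21}. Our two-register witnesses use three labels.
Those of~\cite{Dan26} use three registers and a single label, and
Remark~\ref{r:nolabels} shows that our proof covers that setting too.

\subsection{Organization}

Section~\ref{s:height} proves Theorem~\ref{t:height} and is independent of the
rest. Section~\ref{s:trees} introduces the grammar and proves the lemma common
to both separations. Section~\ref{s:irr} derives Theorem~\ref{t:irr} from it,
and Section~\ref{s:main} derives Theorem~\ref{t:main}. The proof of the main
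theorem thus consists of Sections~\ref{s:trees} and~\ref{s:main} alone.

\section{The upper bound for one-register automata}\label{s:height}

Fix a one-register block automaton $\bA$ with constants $D$ and bound $k$.

\subsection{Walks and cycles}

An \emph{update} is a transition that changes the register value. Its
\emph{value} is the singleton containing the Parikh vector of the block it
reads. A \emph{stay} is a pair of configurations with the same register value.
Its \emph{value} is the set of Parikh vectors of the runs without updates that
lead from the first configuration to the second.

\begin{lemma}\label{l:stay}
The value of a stay has star-height at most one.
\end{lemma}

\begin{proof}
Let the stay lead from $(s,a)$ to $(s',a)$. The sequences of rules leading from
$s$ to $s'$ form a regular language over the finite set of rules. By Parikh's
theorem, its image has an expression of star-height at most one. In this
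expression, replace each rule by the set of vectors that it can read with $a$
as both the old and the new register value. These sets have star-height zero.
Since the register is constant, different steps choose their blocks
independently, so the resulting expression defines the value of the stay.
\end{proof}

Note that the construction of this expression commutes with $D$-permutations.

A \emph{walk} is an alternating sequence of stays and updates, beginning and
ending with a stay, in which each item starts at the configuration where the
previous one ends. A \emph{cycle} is a nonempty cyclic alternating sequence of
this kind. Updates in walks and cycles are always counted by position. The
value $\val(\rho)$ of a walk or cycle $\rho$ is the sum of the values of its
items, so it has star-height at most one. Call a walk \emph{accepting} if it
leads from the initial configuration to an accepting one. Cutting runs at their
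updates gives
\begin{equation}\label{eq:walks}
\Par(L(\bA))=\bigcup_{\rho\text{ accepting}}\val(\rho).
\end{equation}

\subsection{Crossing two updates}

For an update $t$, let $a(t)$ be its old register value, and let $B(t)$ be the
set of all other atoms occurring in $t$. Then $B(t)$ contains the new register
value, and $|B(t)|\le k+1$.

\begin{definition}
Updates $t_1,t_2$ are \emph{compatible} if they lie in the same $D$-orbit,
$a(t_1)\notin B(t_2)$, and $a(t_2)\notin B(t_1)$.
\end{definition}

For compatible $t_1,t_2$, let $\pi$ exchange $a(t_1)$ and $a(t_2)$ and fix all
other atoms. The two atoms are equal or both outside $D$, so $\pi$ is a
$D$-permutation, and it fixes $B(t_1)\cup B(t_2)$ pointwise.
By~\eqref{eq:equiv}, $\pi t_2$ is an update from the source of $t_1$ to the
target of $t_2$, and $\pi t_1$ is an update from the source of $t_2$ to the
target of $t_1$. The atom $a(t_1)$ occupies the same positions in $t_1$ as
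$a(t_2)$ does in $t_2$, with the same labels. Hence the two new updates
together read the same multiset of letters as the two old ones.

To \emph{cross} $t_1$ and $t_2$ is to replace them by $\pi t_2$ and $\pi t_1$.
This has two uses.
\begin{itemize}
\item It \emph{splits} a walk $\alpha\,t_1\,\delta\,t_2\,\omega$ into the walk
$\alpha\,(\pi t_2)\,\omega$ and the cycle $\delta\,(\pi t_1)$.
\item It \emph{merges} a walk or cycle $\alpha\,t_1\,\omega$ and a cycle
$\delta\,t_2$ into $\alpha\,(\pi t_2)\,\delta\,(\pi t_1)\,\omega$.
\end{itemize}
Both operations preserve the total value, the endpoints of the walk, and all
other updates.

\begin{lemma}\label{l:M}
There is $M\ge1$ such that any list of $M+1$ updates contains two compatible
ones.
\end{lemma}

\begin{proof}
The updates form finitely many $D$-orbits, so it suffices to find a compatible
pair among $n=2k+4$ updates of one orbit. Two with the same old value are
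compatible. If the old values are distinct, each set $B(t)$ contains at most
$k+1$ of them. Then at most $n(k+1)<\binom n2$ pairs are incompatible.
\end{proof}

\subsection{Inserting and extracting cycles}

\begin{definition}
A cycle is \emph{attachable} to a walk $\rho$ if it has at least two updates
and one of them, its \emph{handle}, is compatible with at least $M$ updates
of~$\rho$.
\end{definition}

\begin{lemma}\label{l:insert}
A walk $\rho$ and any finite list of cycles attachable to $\rho$ can be merged
into one walk.
\end{lemma}

\begin{proof}
While there are more than $M$ cycles, pick in each an update other than its
handle. Two of these are compatible, so merge their cycles there. The handles
survive, so the merged cycle is attachable to $\rho$. Once at most $M$ cycles
remain, we can greedily assign distinct compatible updates of $\rho$ to their
handles. Merge each cycle into $\rho$ at its assigned update.
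\end{proof}

Put $N=M^2+(M^2+1)(2M+1)$.

\begin{lemma}\label{l:extract}
Every walk can be split into a walk $\rho$ with at most $N$ updates and cycles
that are attachable to $\rho$ and have at most $2M$ updates each.
\end{lemma}

\begin{proof}
Call an update \emph{odd} or \emph{even} according to its position in the
sequence of updates. For $i=1,\dots,M$ in turn, mark a maximal set of pairwise
incompatible even updates among those not yet marked. By Lemma~\ref{l:M}, at
most $M^2$ updates are marked in total. By maximality, every unmarked even
update is compatible with a member of each set, hence with $M$ marked updates.

Suppose the walk has $2M+2$ consecutive unmarked updates. They include $M+1$
odd ones, and we split the walk at a compatible pair of these. The cycle
obtained has between $2$ and $2M$ updates, including an unmarked even one. In
the remaining walk, the new update is odd and unmarked, all other updates keep
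their parity, and every marked update is still present. Repeat as long as
possible. The final walk $\rho$ has at most $N$ updates. Even updates were
never altered, so each cycle has an update compatible with $M$ marked updates
of $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:height}]
Let $C_\rho$ be the set of cycles with at most $2M$ updates that are attachable
to $\rho$. With $\rho$ ranging over the accepting walks with at most $N$
updates,
\[
\Par(L(\bA))=\bigcup_{\rho}\Bigl(\val(\rho)+
\Bigl(\,\bigcup_{\gamma\in C_\rho}\val(\gamma)\Bigr)^{*}\Bigr).
\]
Indeed, by~\eqref{eq:walks}, Lemma~\ref{l:extract} gives $\subseteq$ and
Lemma~\ref{l:insert} gives $\supseteq$. The walks and cycles involved have
bounded length, and all constructions commute with the permutations fixing $D$
and the initial register value. So the unions are orbit-finite, and the
expression has star-height at most two.
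\end{proof}

\section{Weighted trees and tight words}\label{s:trees}

\subsection{The separating grammar}

Take the labels $\lp,\lc,\ls$, for parent, child and separator. Fix distinct
atoms $a_0,a_1,d$ and put $\#=\letter{\ls,d}$. For atoms $x\ne y$, let
\[
\beta(x,y)=\letter{\lp,x}\letter{\lc,y}.
\]
We use the same notation for the Parikh vector of this word, and call it an
\emph{edge vector}. The two-register grammar $\bG$ has one variable $A$, the
initial configuration $A(a_0,a_1)$, and the rules
\[
A(x,y)\ \to\ \#\quad\big|\quad \beta(x,y)\,A(x,y)\quad\big|\quad
A(x,y)\,A(y,z)\qquad(z\ne y).
\]
Put $X=\Par(L(\bG))$.

An \emph{atom tree} is a finite rooted tree whose nodes are distinct atoms
other than $d$, with root $a_0$, and with $a_1$ as the only child of the root.
An edge is written $e=(x,y)$, where $x$ is the parent of $y$. A
\emph{weighting} of an atom tree with $m$ edges is a vector
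\[
m\,\#+\sum_{e}n_e\,\beta(e)\qquad\text{with integers }n_e\ge1 .
\]

\begin{lemma}\label{l:grammar}
\leavevmode
\begin{enumerate}
\item Every weighting of an atom tree belongs to $X$.
\item If $v\in X$ and $v(\#)\le m$, then $v$ involves at most $m+2$ atoms, and
$v$ is a nonnegative combination of $\#$ and at most $m$ edge vectors.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) From $A(x,y)$, apply the third rule once for each child $z$ of $y$, the
second rule $n_{(x,y)}$ times, and then the first rule. Treat each $A(y,z)$ in
the same way.

(2) A derivation of $v$ uses the first rule at most $m$ times, and therefore
the third rule at most $m-1$ times. Only the third rule changes registers, and
it introduces at most one new pair and one new atom. So at most $m$ pairs and
$m+1$ atoms ever occur in registers. The only other atom of $v$ is $d$.
\end{proof}

\subsection{Proof idea}

The \emph{span} of an atom occurring in a word is the interval of positions
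from its first to its last occurrence.

\begin{definition}
A word $w\in K$ is \emph{tight} in $K$ if the following holds for every atom
$a$ and every choice of some, but not all, of its occurrences in $w$: there are
only finitely many atoms $b$ such that replacing $a$ by $b$ at these
occurrences gives a word of $K$.
\end{definition}

\begin{definition}
A language $K$ is \emph{locally regular} if $K\cap\Gamma^*$ is regular for
every finite $\Gamma\subseteq\Sigma$.
\end{definition}

Rational and quasi-regular languages will turn out to be locally regular. The
separations then follow from three facts.
\begin{enumerate}
\item If a locally regular language realizes the weightings of a tree and its
image is contained in $X$, it has a tight word in which adjacent nodes have
intersecting spans.
\item In a rational language, this is impossible for long paths.
\item In a quasi-regular language, this is impossible for deep ternary trees.
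\end{enumerate}

\subsection{From counts to spans}

\begin{lemma}\label{l:key}
Let $T$ be an atom tree. Let $K$ be a locally regular language such that
$\Par(K)\subseteq X$ and $\Par(K)$ contains all weightings of $T$. Then some
word that is tight in $K$ contains all nodes of $T$ and gives intersecting
spans to any two adjacent nodes.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_m$ be the edges of $T$. Let $\Gamma$ consist of $\#$ and the
letters of the words $\beta(e_i)$, and fix a deterministic finite automaton for
$K\cap\Gamma^*$, say with $q$ states.

\emph{Choosing the word.}
Let $\mathcal W$ be the finite family of subspaces of $\mathbb Q^\Gamma$ that
are generated by $\#$ and at most $m$ edge vectors over $\Gamma$. By
Lemma~\ref{l:grammar}(2),
\begin{equation}\label{eq:cover}
\text{every vector of $X$ over $\Gamma$ with $m$ copies of $\#$ lies in a
member of $\mathcal W$.}
\end{equation}
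Let $V\in\mathcal W$ be generated by $\#,\beta(e_1),\dots,\beta(e_m)$. For an
edge $(x,y)$, the letter $\letter{\lc,y}$ occurs in $\beta(x,y)$ and in no
other of these generators, so $\dim V=m+1$. Any other $W\in\mathcal W$ has
dimension at most $m+1$ and so does not contain $V$. Hence some linear
functional vanishes on $W$ but not on all the $\beta(e_i)$. Its value on the
weighting
\[
v=m\,\#+\sum_{i=1}^m n^i\,\beta(e_i)
\]
is a nonzero polynomial in $n$. We can therefore fix $n>(m+1)q$ such that $V$
is the only member of $\mathcal W$ containing $v$. Take $w\in K$ with
$\Par(w)=v$.

\emph{The word is tight.}
It has $m$ copies of $\#$ and exactly $m+2$ atoms. Replacing some but not all
occurrences of an atom by an atom outside $w$ gives $m+3$ atoms and at most $m$
copies of $\#$. By Lemma~\ref{l:grammar}(2), the result is not in $K$.

\emph{Adjacent spans intersect.}
Let $(x,y)$ be an edge. The letter $\letter{\lc,y}$ occurs more than $(m+1)q$
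times in $w$, hence more than $q$ times in some $\#$-free factor. The finite
automaton is in the same state just before two of these occurrences. The factor
$u$ read between these two moments is $\#$-free, contains $\letter{\lc,y}$,
lies within the span of $y$, and can be repeated any number of times without
leaving $K$. Thus
\[
v+j\Par(u)\in X\qquad\text{for all }j\ge0 .
\]
By~\eqref{eq:cover}, two of these vectors lie in the same $W\in\mathcal W$.
Then $W$ contains both $\Par(u)$ and $v$, so $W=V$. Write $\Par(u)$ in the
basis $\#,\beta(e_1),\dots,\beta(e_m)$ of $V$. The coefficient of
$\beta(x',y')$ is the number of letters $\letter{\lc,y'}$ in $u$. So these
coefficients are nonnegative, and that of $\beta(x,y)$ is positive. It follows
that $u$ contains $\letter{\lp,x}$, and $x$ occurs within the span of $y$.
\end{proof}

\section{A quasi-regular language with an irrational image}\label{s:irr}

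Let $L$ consist of the words
\[
\beta(a_0,a_1)^{n_1}\,\#\,\beta(a_1,a_2)^{n_2}\,\#\cdots
\beta(a_{m-1},a_m)^{n_m}\,\#
\]
with $m,n_1,\dots,n_m\ge1$, where $a_2,\dots,a_m$ are any atoms with
$a_i\ne a_{i-1}$. A deterministic two-register automaton recognizes $L$. It
holds the current pair $(x,y)$ and checks the copies of $\beta(x,y)$. If the
input continues after $\#$, it requires $\letter{\lp,y}\letter{\lc,z}$ with
$z\ne y$ and moves to the pair $(y,z)$. Moreover, $L\subseteq L(\bG)$, and
$\Par(L)$ contains all weightings of every atom tree that is a path.

\begin{lemma}\label{l:ratreg}
Rational languages are locally regular.
\end{lemma}

\begin{proof}
Use structural induction. Intersection with $\Gamma^*$ commutes with
concatenation, star and union. For an orbit-finite union $\bigcup_{i\in I}K_i$,
choose a finite set $S$ that supports the family and contains the atoms of
$\Gamma$. Then $K_i\cap\Gamma^*$ depends only on the $S$-orbit of $i$, so the
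union of these languages is a finite one.
\end{proof}

A \emph{chain} in a word is a sequence of distinct atoms of the word in which
consecutive members have intersecting spans.

\begin{lemma}\label{l:chain}
For every rational language $K$, the chains in words that are tight in $K$ have
bounded length.
\end{lemma}

\begin{proof}
Use structural induction, the case of singletons being clear. A word that is
tight in an orbit-finite union $\bigcup_iK_i$ is tight in any $K_i$ containing
it. A bound for $K_i$ is also a bound for $\pi K_i$, so the maximum over one
index from each orbit is a bound for the union.

Now let $K$ be a concatenation or a star. Let $S$ be a common finite support
of the operands, and let $\ell$ be a common bound for them. Write a tight word
of $K$ as $w=w_1\cdots w_n$, with each factor in its operand. Exchanging a
factor for another word of the same operand gives a word of $K$. This has two
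consequences. First, each factor is tight in its operand. Second, an atom
$a\notin S$ occurs in at most one factor: otherwise we could transpose $a$, in
just one of these factors, with any atom outside $S$ and $w$, contradicting
tightness.

Hence a chain that avoids $S$ is a chain of a single factor and has length at
most $\ell$. Deleting the atoms of $S$ from an arbitrary chain leaves at most
$|S|+1$ such chains. So $(|S|+1)\ell+|S|$ is a bound for $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:irr}]
Suppose $\Par(L)=\Par(K)$ for a rational language $K$. By
Lemma~\ref{l:ratreg}, we may apply Lemma~\ref{l:key} to $K$ and a path of any
length. This gives tight words with arbitrarily long chains, contradicting
Lemma~\ref{l:chain}.
\end{proof}

\section{The failure of Parikh's theorem}\label{s:main}

Let $\bA$ be a finite-memory automaton with $r$ registers and constants $D$.
The first lemma goes back to~\cite{KF94}, and the second is the renaming
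argument of~\cite[Section~12]{Dan26}.

\begin{lemma}\label{l:autreg}
The language $L(\bA)$ is locally regular.
\end{lemma}

\begin{proof}
Let $S$ consist of $D$ and the atoms of $\Gamma$. The configurations form
finitely many $S$-orbits. By~\eqref{eq:equiv}, if one configuration of an orbit
can read $\sigma\in\Gamma$ and move into a given orbit, then all of them can.
So the orbits are the states of a finite automaton for $L(\bA)\cap\Gamma^*$.
\end{proof}

\begin{lemma}\label{l:store}
If $w$ is tight in $L(\bA)$, every position of $w$ lies in the spans of at most
$r+|D|+1$ atoms.
\end{lemma}

\begin{proof}
Fix an accepting run on $w$ and a position $i$. Let $S$ consist of $D$, the
atom at position $i$, and the register values just after that position. Suppose
the span of some $a\notin S$ contains $i$, so that $a$ occurs both before and
after $i$. For any atom $b$ outside $S$ and $w$, transpose $a$ and $b$ in the
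part of the run after position $i$. This fixes the configuration at which that
part starts, so by~\eqref{eq:equiv} we obtain an accepting run. Its word is $w$
with the later occurrences of $a$ replaced by $b$, contradicting tightness.
\end{proof}

The last ingredient is the classical lower bound on the pathwidth of ternary
trees (see~\cite{EST94}).

\begin{lemma}\label{l:ternary}
Assign a nonempty interval to each node of the complete ternary tree of height
$h$, so that the intervals of adjacent nodes intersect. Then some point lies in
the intervals of at least $h+1$ nodes.
\end{lemma}

\begin{proof}
The case $h=0$ is clear. For $h>0$, induction gives a point for each of the
three subtrees of the root that lies in $h$ intervals of that subtree. Order
them as $p_1\le p_2\le p_3$. The nodes outside the subtree of $p_2$ form a
connected set, so the union of their intervals is an interval. It contains
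$p_1$ and $p_3$, hence $p_2$. So $p_2$ lies in the interval of one more node.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Quasi-regular languages are quasi-context-free, so it remains to show that
$\Par(L(\bA))\ne X$. Suppose equality holds. Let $T$ be an atom tree in which
the subtree rooted at $a_1$ is complete ternary of height $r+|D|+1$. By
Lemmas~\ref{l:grammar}(1) and~\ref{l:autreg}, Lemma~\ref{l:key} applies to $T$
and $L(\bA)$. It gives a tight word in which adjacent nodes have intersecting
spans. By Lemma~\ref{l:ternary}, some position lies in $r+|D|+2$ spans,
contradicting Lemma~\ref{l:store}.
\end{proof}

\begin{remark}\label{r:nolabels}
With a third register, both separations hold over $\Sigma=\atoms$. Let $\#$ be
a fixed atom and use the grammar
\[
A(x,y,z)\ \to\ \#\quad\big|\quad xyz\,A(x,y,z)\quad\big|\quad
A(x,y,z)\,A(y,y',z'),
\]
started at $A(a_0,a_1,z_1)$, where $a_0,a_1,z_1,\#$ are distinct. Edge vectors
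are now the sums $x+y+z$. In an atom tree, the nodes avoid $\#$ and $z_1$.
Give each edge $e=(x,y)$ a further atom $z_e\ne\#$ of its own, with
$z_{(a_0,a_1)}=z_1$, and put $\beta(e)=xyz_e$. Lemma~\ref{l:grammar} holds with
$2m+2$ in place of $m+2$, and weightings have exactly $2m+2$ atoms. The proof
of Lemma~\ref{l:key}, with $z_e$ in the role of $\letter{\lc,y}$, shows that
$x$ and $y$ both occur within the span of $z_e$. So its conclusion holds for
the tree in which every edge $e$ is subdivided by $z_e$.

The proof of Lemma~\ref{l:ternary} applies unchanged to subdivided trees, which
gives the grammar separation. A subdivided path is a path, which gives
irrationality for the language of the words
$(a_0a_1z_1)^{n_1}\#\cdots(a_{m-1}a_mz_m)^{n_m}\#$ in which each triple
consists of distinct atoms other than $\#$. A three-register automaton
recognizes this language.
\end{remark}

\section{Concluding remarks}

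The number of registers in Theorems~\ref{t:main} and~\ref{t:irr} cannot be
lowered. For Theorem~\ref{t:irr} this follows from Theorem~\ref{t:height}. For
Theorem~\ref{t:main} it follows from two results that our proofs do not use:
one-register grammars have rational images~\cite[Section~7]{Dan26}, and
rational sets are images of quasi-regular languages~\cite{HJLP21}. We have not
reproved the results of~\cite{Dan26} on one-register grammars and hierarchical
automata.

Our two-register witnesses use labels to distinguish the occurrences of an atom
as a parent from its occurrences as a child. We do not know whether two
registers suffice when there is only one label.

\end{document}
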